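\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\Pf}{Pf}
\newcommand{\bra}[1]{\langle{#1}|}
\newcommand{\ket}[1]{|{#1}\rangle}
\newcommand{\la}{\lambda}
\newcommand{\lb}{\bar\lambda}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\allowdisplaybreaks

\title{Six-Vertex Model with Two Non-Diagonal Reflecting Ends\\
and the Remaining Symmetry Classes\\ of Alternating Sign Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the partition function of the six-vertex model on a triangle with one domain wall side and two reflecting ends. Both boundary matrices are arbitrary non-diagonal solutions of the reflection equation, with no constraint between them, and the result is a single Pfaffian. A similar formula holds for a non-diagonal end meeting a U-turn end. In the homogeneous limit these formulas enumerate the diagonally and antidiagonally symmetric alternating sign matrices of even order and the totally symmetric alternating sign matrices. Together with earlier results, this gives a product formula or an explicit Pfaffian for each of the eight symmetry classes of Robbins and Stanley, in every order.
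\end{abstract}

\section{Introduction}

In 1987 A.~Izergin \cite{Ize87} solved the recursion relations of V.~Korepin \cite{Kor82} and expressed the partition function of the six-vertex model with domain wall boundary conditions (DWBC) as a determinant. The analogue for one reflecting end, described by a diagonal solution of the reflection equation \cite{Che84,Skl88}, is due to O.~Tsuchiya \cite{Tsu98}.

Non-diagonal boundary matrices are harder to treat because they do not conserve the total spin. G.~Filali and N.~Kitanine \cite{FilK11} used the vertex-face transformation to diagonalize them, and obtained determinants for the resulting solid-on-solid (SOS) model with one reflecting end. Two boundary matrices can be diagonalized together only if their parameters satisfy two constraints. For a single end with an arbitrary boundary matrix, placed along the diagonal of the lattice, the DWBC partition function is a Pfaffian \cite{BehFK23,GarGMW25}. For two reflecting ends meeting at a corner, formulas were found for special boundary matrices: G.~Kuperberg \cite{Kup02} obtained products of two Pfaffians in the purely off-diagonal case, and determinant formulas for a lattice with an additional central line appear in \cite{BehFK17,AyyBF20}.

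These partition functions are tied to a classical problem of enumeration. An alternating sign matrix (ASM) is a square matrix with entries $0,\pm1$ in which the non-zero entries of each row and column alternate in sign and sum to~$1$. In the 1980s R.~Stanley and D.~Robbins \cite{Sta86,Rob00} asked for the number of ASMs in each of the eight classes defined by the symmetries of the square. Product formulas have been proved for unrestricted ASMs \cite{Zei96,Kup96}, for the classes with vertical, half-turn, quarter-turn, and vertical and horizontal symmetry \cite{Kup02,Oka06,RazS06a,RazS06b}, and for diagonally and antidiagonally symmetric ASMs (DASASMs) of odd order \cite{BehFK17}. The other cases do not appear to have product formulas. One of them, the diagonally symmetric ASMs, was enumerated by a Pfaffian by R.~Behrend, I.~Fischer and C.~Koutschan \cite{BehFK23}.

Two cases were left. For DASASMs of even order, to the best of our knowledge, no formula was known. For totally symmetric ASMs (TSASMs) the work of C.~Hagendorf and J.~Li\'enardy on the open XXZ chain \cite{HagL21,Lie20} led to a multiple contour integral whose dimension grows with the order. Both cases correspond to lattices with two reflecting ends, in which at least one boundary matrix has four non-zero entries.

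In this paper we compute the partition functions of both lattices for arbitrary anisotropy and inhomogeneities. The main result, Proposition~\ref{propZ}, holds for two arbitrary boundary matrices. One consequence is that the number of $2n\times2n$ DASASMs equals
\begin{equation}\label{intro}
\mathop{\Pf}_{0\le i,j<n}\ [x^iy^j]
\begin{pmatrix}
\dfrac{x-y}{1-x-y}+\dfrac{x-y}{1-xy}&\dfrac1{1-x-y}+\dfrac{1-x}{1-xy}\\[4mm]
-\dfrac1{1-x-y}-\dfrac{1-y}{1-xy}&\dfrac{y-x}{(1-x-y)(1-xy)}
\end{pmatrix}.
\end{equation}
Here $[x^iy^j]$ extracts a Taylor coefficient, and the Pfaffian is that of a $2n\times2n$ matrix made of $2\times2$ blocks.

The method of proof is the interpolation argument of Korepin and Izergin, as adapted to reflecting ends by Kuperberg. The new ingredient is the form of the answer. When two spectral parameters are opposite, the partition function acquires a factor equal to the determinant of a boundary matrix. We reproduce it with a Pfaffian of a $2\times2$ matrix kernel, whose residues are essentially the two boundary matrices. This leaves enough freedom to avoid any constraint.

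We proceed as follows. In Section~\ref{sec2} we study the state created by one non-diagonal reflecting end. In Section~\ref{sec3} we pair two such states and prove the main formula. In Section~\ref{sec4} we close the same state with U-turns. In Section~\ref{sec5} we take the homogeneous limit and obtain weighted enumerations of the two classes of ASMs. Two elementary computations, on U-turns and on block Pfaffians, are given in the Appendices.

\section{Six-vertex model with non-diagonal boundary}\label{sec2}

Let $\ket\up,\ket\dn$ be the basis of $\mathbb C^2$. We use the six-vertex $R$-matrix
\begin{equation*}
R(\la)=\begin{pmatrix}a(\la)&0&0&0\\0&b(\la)&c&0\\0&c&b(\la)&0\\0&0&0&a(\la)\end{pmatrix},
\qquad a(\la)=\sin(\la+\eta),\quad b(\la)=\sin\la,\quad c=\sin\eta,
\end{equation*}
and write $\check R=R\mathcal P$, where $\mathcal P$ is the permutation. We have $R_{21}=R_{12}$, $R(0)=c\mathcal P$, and
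\begin{gather}
R_{12}(\la-\mu)R_{13}(\la)R_{23}(\mu)=R_{23}(\mu)R_{13}(\la)R_{12}(\la-\mu),\label{YB}\\
\check R(\la)\check R(-\la)=a(\la)a(-\la)\,\mathrm{Id}.\label{unit}
\end{gather}
The general solution \cite{VegG93,GhoZ94} of the reflection equation
\begin{equation}\label{RE}
R_{12}(\la-\mu)K_1(\la)R_{12}(\la+\mu)K_2(\mu)=K_2(\mu)R_{12}(\la+\mu)K_1(\la)R_{12}(\la-\mu)
\end{equation}
is, up to a scalar factor,
\begin{equation}\label{K}
K(\la)=\begin{pmatrix}\kappa(\la)&k'\sin2\la\\ k\sin2\la&\kappa(-\la)\end{pmatrix},
\qquad \kappa(\la)=\kappa_0\cos\la+\kappa_1\sin\la,
\end{equation}
where $\kappa_0,\kappa_1,k,k'$ are arbitrary complex numbers. This is the matrix which describes a general boundary field of the XXZ chain in \cite{FilK11}, written with trigonometric functions. It satisfies
\begin{equation}\label{D}
K(-\la)K(\la)=D(\la)\,\mathrm{Id},\qquad D(\la)=\kappa(\la)\kappa(-\la)-kk'\sin^22\la.
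\end{equation}

We define the state
\begin{gather*}
F(\la_1,\dots,\la_n)=T_n\cdots T_1\ket{\up\cdots\up}\in(\mathbb C^2)^{\otimes n},\\
T_i=R_{in}(\la_i+\la_n)\cdots R_{i,i+1}(\la_i+\la_{i+1})K_i(\la_i).
\end{gather*}
Its components $F_\sigma$ are partition functions on the triangle with vertices $(i,j)$, $1\le i\le j\le n$. Line $i$ enters at the top of column $i$ with spin $\up$, goes down to the boundary vertex $(i,i)$, and then runs along row $i$, leaving on the right with spin $\sigma_i$.

\begin{prop}\label{propF}
The state $F$ has the following properties.
\begin{itemize}\itemsep=0pt
\item Exchange relation:
\begin{equation}\label{exch}
a(\la_i-\la_{i+1})F(\dots,\la_i,\la_{i+1},\dots)=\check R_{i,i+1}(\la_i-\la_{i+1})F(\dots,\la_{i+1},\la_i,\dots).
\end{equation}
\item Freezing of the first row:
\begin{equation}\label{freeze}
\bra\dn_1\,F(\la_1,\dots,\la_n)=k\sin2\la_1\prod_{j>1}b(\la_1+\la_j)\,F(\la_2,\dots,\la_n).
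\end{equation}
\item If $\la_1\in\{0,\pi/2\}$, then
\begin{equation}\label{red1}
F(\la_1,\dots,\la_n)=\kappa(\la_1)\prod_{j>1}a(\la_1+\la_j)\,\ket\up\otimes F(\la_2,\dots,\la_n).
\end{equation}
\item If $\la_2=-\la_1$, then
\begin{equation}\label{red2}
F(\la_1,\dots,\la_n)=cD(\la_1)\prod_{j>2}a(\la_1+\la_j)a(\la_2+\la_j)\,\ket{\up\up}\otimes F(\la_3,\dots,\la_n).
\end{equation}
\end{itemize}
\end{prop}

\begin{proof}
Put $j=i+1$. Omitting the arguments and reordering commuting factors, we have
\begin{equation}\label{TT}
T_jT_i=(R_{jn}R_{in})\cdots(R_{j,j+1}R_{i,j+1})\,K_jR_{ij}K_i.
\end{equation}
The operator $R_{ij}(\la_i-\la_j)$ acts on $\ket{\up\cdots\up}$ as $a(\la_i-\la_j)$. We move it to the left through $T_n\cdots T_1$. It passes the factors $R_{hj}R_{hi}$, $h<i$, and $R_{jl}R_{il}$, $l>j$, by \eqref{YB}, and the factor $K_jR_{ij}K_i$ by \eqref{RE}. Each time the roles of $i$ and $j$ are exchanged. This gives \eqref{exch}.

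Only $T_1$ acts on the first space. It creates at most one down spin, at the boundary vertex. If this spin leaves through the first row, it has crossed every other column with weight $b$, which gives \eqref{freeze}. If $\sin2\la_1=0$, no down spin is created, which gives \eqref{red1}. Finally,
\begin{equation*}
K_2(-\la)R_{12}(0)K_1(\la)\ket{\up\up}=cK_2(-\la)K_2(\la)\ket{\up\up}=cD(\la)\ket{\up\up},
\end{equation*}
and \eqref{red2} follows from \eqref{TT} with $i=1$.
\end{proof}

We shall also need to count degrees. We say that a vertex \emph{flips} a line if the spin along that line changes there. Consider the weights as trigonometric polynomials in their argument. The non-flipping weights $a$, $b$, $\kappa$ have degree at most $1$ and change sign under a shift by $\pi$. The flipping weights are $\pi$-periodic, of degree $0$ in the bulk and at most $2$ on the boundary.

All identities below are analytic in $\eta$ and in the spectral parameters, so in the proofs these are taken generic.

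\section{Model with two non-diagonal reflecting ends}\label{sec3}

We introduce the notation
\begin{equation*}
\rho=\frac{\pi-\eta}2,\qquad \lb=\rho-\la,
\end{equation*}
so that
\begin{equation}\label{cross}
a(\lb+\bar\mu)=b(\la+\mu),\qquad b(\lb+\bar\mu)=a(\la+\mu).
\end{equation}
Let $\bar K$ be a second matrix of the form \eqref{K}, with independent data $\bar\kappa,\bar k,\bar k'$, and let $\bar F$ be the corresponding state. We glue the triangle of $F$ to the mirror image of the triangle of $\bar F$. For $n=3$ the lattice is
\begin{equation*}
\begin{array}{cccccc}
\up&\up&\up&\up&\up&\up\\
K&+&+&+&+&\bar K\\
&K&+&+&\bar K&\\
&&K&\bar K&&
\end{array}
\end{equation*}
with a domain wall on the top and two reflecting ends meeting at a right angle. The two halves of a row are oriented in opposite directions, so a common arrow means opposite spins. The partition function is therefore
\begin{equation}\label{Zdef}
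Z_n(\la_1,\dots,\la_n)=\sum_{\sigma\in\{\up,\dn\}^n}F_\sigma(\la_1,\dots,\la_n)\,\bar F_{-\sigma}(\lb_1,\dots,\lb_n),\qquad Z_0=1,
\end{equation}
where $-\sigma$ is the configuration with all spins reversed. It has the following properties.

\begin{itemize}
\item \emph{$Z_n$ is symmetric in the $\la_i$.} The matrix $\check R$ is symmetric and commutes with spin reversal, so it is self-adjoint for the bilinear pairing in \eqref{Zdef}. Since $\lb_i-\lb_{i+1}=-(\la_i-\la_{i+1})$, the claim follows from \eqref{exch} and \eqref{unit}.

\item \emph{Mirror symmetry.} By definition, $Z_n$ is invariant under the simultaneous exchange $K\leftrightarrow\bar K$ and $\la_i\leftrightarrow\lb_i$ for all $i$.

\item \emph{$Z_n$ is a trigonometric polynomial in $\la_1$ of degree at most $2n+1$, and changes sign under $\la_1\to\la_1+\pi$.} Exactly $2n$ vertices depend on $\la_1$, namely those on the two halves of line~$1$. Both halves start with $\up$ and they end with opposite spins. Hence the number of flips is odd, and so is the number of non-flipping vertices. This gives the sign. The degree is at most $2(n-1)+4$, and only odd frequencies occur.

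\item \emph{First recursion.} If $\la_1\in\{0,\pi/2\}$, then
\begin{equation}\label{Z1}
Z_n=\bar k\,\kappa(\la_1)\,a(2\la_1)\prod_{j>1}a(\la_1+\la_j)^2\,Z_{n-1}(\la_2,\dots,\la_n).
\end{equation}
Indeed, \eqref{red1} forces the first spin of $\bar F$ to be $\dn$, and we apply \eqref{freeze} and \eqref{cross} to $\bar F$.

\item \emph{Second recursion.} If $\la_2=-\la_1$, then
\begin{equation}\label{Z2}
Z_n=c^2\bar k^2D(\la_1)\,a(2\la_1)a(2\la_2)\prod_{j>2}a(\la_1+\la_j)^2a(\la_2+\la_j)^2\,Z_{n-2}(\la_3,\dots,\la_n).
\end{equation}
Here \eqref{red2} forces the first two spins of $\bar F$ to be $\dn$. We apply \eqref{freeze} twice and use $b(\lb_1+\lb_2)=c$.
\end{itemize}

These properties determine $Z_n$ by induction. Indeed, $e^{\mathrm i(2n+1)\la_1}Z_n$ is a polynomial of degree at most $2n+1$ in $e^{2\mathrm i\la_1}$. The recursions and the two symmetries give its values at the points
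\begin{equation*}
\la_1\in\{0,\tfrac\pi2,-\la_2,\dots,-\la_n\},\qquad \lb_1\in\{0,\tfrac\pi2,-\lb_2,\dots,-\lb_n\},
\end{equation*}
and these are $2n+2$ distinct points modulo $\pi$.

By a \emph{kernel} we mean a $2\times2$ matrix function with $\cM(\mu,\la)=-\cM(\la,\mu)^t$. The blocks $\cM(\la_i,\la_j)$, $1\le i,j\le n$, then form an antisymmetric matrix of size $2n$. We order its rows and columns as $(1,1),(1,2),(2,1),(2,2),\dots$, where the first label is that of the block.

\begin{prop}\label{propZ}
For arbitrary boundary matrices $K$ and $\bar K$,
\begin{equation}\label{ZPf}
Z_n=\frac{\prod_{i,j=1}^n a(\la_i+\la_j)\,b(\la_i+\la_j)}{\prod_{i<j}\sin^2(\la_i-\la_j)}\ \mathop{\Pf}_{1\le i,j\le n}\cM(\la_i,\la_j),
\end{equation}
where
\begin{align*}
\cM_{11}(\la,\mu)&=-\sin(\la-\mu)\left(\frac{\bar k^2kk'}{b(\la+\mu)}+\frac{k^2\bar k\bar k'}{a(\la+\mu)}\right),\\
\cM_{12}(\la,\mu)&=-\cM_{21}(\mu,\la)=\frac{\bar k\,\kappa(\la)}{b(\la+\mu)}+\frac{k\,\bar\kappa(\lb)}{a(\la+\mu)},\\
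\cM_{22}(\la,\mu)&=\frac{c\,\sin(\la-\mu)}{a(\la+\mu)\,b(\la+\mu)}.
\end{align*}
\end{prop}

\begin{proof}
Write the right hand side of \eqref{ZPf} as $\Pi_nP_n$, where $P_n$ is the Pfaffian. We check the five properties above, using the facts on block Pfaffians collected in Proposition~\ref{propPf}.

\emph{Symmetries.} Both $\Pi_n$ and $P_n$ are symmetric in the $\la_i$. By \eqref{cross}, the mirror exchange preserves $\Pi_n$ and $\cM_{12}$, and changes the signs of $\cM_{11}$ and $\cM_{22}$. This amounts to multiplying each block on both sides by $\operatorname{diag}(\mathrm i,-\mathrm i)$, which has determinant $1$. So $P_n$ is preserved.

\emph{Degree.} As a function of $\la_1$, $P_n$ has at most simple poles at the zeros of $a(2\la_1)b(2\la_1)$, and at most double poles at the zeros of $a(\la_1+\la_j)b(\la_1+\la_j)$, $j>1$. All of them are cancelled by $\Pi_n$. The entries of row $(1,2)$, including its entry in column $(1,1)$, change sign under $\la_1\to\la_1+\pi$ and are $O(e^{-|\operatorname{Im}\la_1|})$ as $|\operatorname{Im}\la_1|\to\infty$. The other entries of row $(1,1)$ are $\pi$-periodic and stay bounded. Hence $P_n$ changes sign and is $O(e^{-|\operatorname{Im}\la_1|})$. Since $P_n$ vanishes to second order at $\la_1=\la_j$, and thus at $\la_1\in\la_j+\pi\mathbb Z$, the product $\Pi_nP_n$ is entire. The factor $\Pi_n$ is $\pi$-periodic and is $O(e^{(2n+2)|\operatorname{Im}\la_1|})$. By Liouville's theorem, $\Pi_nP_n$ is a trigonometric polynomial of degree at most $2n+1$ with the required sign change.

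\emph{First recursion.} Let $\la_1$ tend to $0$ or $\pi/2$. At these points $b(\la_1+\la_j)^2=\sin^2(\la_1-\la_j)$, so
\begin{equation*}
\frac{\Pi_n}{b(2\la_1)}\to a(2\la_1)\prod_{j>1}a(\la_1+\la_j)^2\,\Pi_{n-1}.
\end{equation*}
Only the first diagonal block is singular, so $b(2\la_1)P_n\to\bar k\kappa(\la_1)P_{n-1}$. The product is \eqref{Z1}.

\emph{Second recursion.} Let $\la_1=\la$ and $\la_2\to-\la$. In the limit we have $b(2\la_1)b(2\la_2)=-\sin^2(\la_1-\la_2)$ and $b(\la_1+\la_j)b(\la_2+\la_j)=\sin(\la_1-\la_j)\sin(\la_2-\la_j)$. Therefore
\begin{equation*}
\frac{\Pi_n}{b(\la_1+\la_2)^2}\to-c^2a(2\la)a(-2\la)\prod_{j>2}a(\la_j+\la)^2a(\la_j-\la)^2\,\Pi_{n-2}.
\end{equation*}
The singular block satisfies
\begin{equation*}
b(\la_1+\la_2)\,\cM(\la_1,\la_2)\to
\begin{pmatrix}-\bar k^2kk'\sin2\la&\bar k\kappa(\la)\\-\bar k\kappa(-\la)&\sin2\la\end{pmatrix},
\end{equation*}
and by \eqref{D} this matrix has determinant $\bar k^2D(\la)$. Thus $b(\la_1+\la_2)^2P_n\to-\bar k^2D(\la)P_{n-2}$. The product is \eqref{Z2}.
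\end{proof}

If $\kappa=\bar\kappa=0$, the kernel is diagonal, and for even $n$ the Pfaffian splits into a product of two Pfaffians of size $n$, as in \cite{Kup02}. If both boundary matrices are triangular, $k'=\bar k'=0$, then $\cM_{11}=0$ and the Pfaffian becomes $\det\cM_{12}(\la_i,\la_j)$.

\section{Model with a non-diagonal end and a U-turn end}\label{sec4}

We now take the triangle with $2m$ lines and join its rows in pairs by U-turns on the right. The two reflecting ends meet at the angle $\pi/4$. The U-turn carries a diagonal boundary matrix with a parameter $\xi$, which we write as a covector:
\begin{equation*}
\bra{\omega(\la)}=w(\la)\bra{\up\dn}+\tilde w(\la)\bra{\dn\up},\qquad
w(\la)=\sin(\xi-\la),\quad \tilde w(\la)=\sin(\rho+\xi+\la).
\end{equation*}
The partition function and its normalized version are
\begin{gather*}
Y_m=\bigl(\bra{\omega(\la_1)}\otimes\cdots\otimes\bra{\omega(\la_m)}\bigr)F(\la_1,\lb_1,\dots,\la_m,\lb_m),\\
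\tilde Y_m=Y_m\Big/\prod_{i=1}^m\sin(\rho+2\la_i),
\end{gather*}
with $Y_0=1$. We shall use the functions
\begin{equation*}
X(\la)=\cos(2\la-\rho),\qquad E(\la,\mu)=\sin(\lb+\mu)\sin(\lb+\bar\mu).
\end{equation*}
By \eqref{cross}, we also have $E(\la,\mu)=a(\la+\mu)a(\la+\bar\mu)$. The partition function has the following properties.

\begin{itemize}
\item \emph{$\tilde Y_m$ is symmetric in the $\la_i$ and invariant under each substitution $\la_i\to\lb_i$.} This is checked in Appendix~\ref{appA}.

\item \emph{$\tilde Y_m$ is a polynomial of degree at most $2m-1$ in $X(\la_1)$.} The crossing of the first two lines has argument $\la_1+\lb_1=\rho$, and it flips both lines or neither. These lines pass through $4(m-1)$ other bulk vertices and two boundary vertices. They arrive at the U-turn with opposite spins, so an odd number of these $4m-2$ vertices are flipping and an odd number are not. The U-turn weight has degree $1$ and changes sign under a shift by $\pi$. Hence $Y_m$ is $\pi$-periodic in $\la_1$. Its degree is at most $4m+1$, and therefore at most $4m$.

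Next, $\tilde Y_m$ is invariant under $\la_1\to\lb_1$, while $\sin(\rho+2\la_1)$ and $\sin(\rho+2\lb_1)$ have no common zero. So $\tilde Y_m$ has no poles in $\la_1$. It is thus an even $\pi$-periodic trigonometric polynomial in $\la_1-\rho/2$ of degree at most $4m-2$, as claimed.

\item \emph{First recursion.} If $\la_1\in\{0,\pi/2\}$, then
\begin{equation}\label{Y1}
\tilde Y_m=kc\,w(\la_1)\kappa(\la_1)\prod_{j>1}E(\la_1,\la_j)^2\,\tilde Y_{m-1}(\la_2,\dots,\la_m).
\end{equation}
Indeed, by \eqref{red1} the first spin is $\up$. The U-turn forces the second to be $\dn$, and \eqref{freeze} gives
\begin{equation*}
Y_m=w(\la_1)\kappa(\la_1)\,a(\rho)\,k\sin2\lb_1\prod_{j>1}E(\la_1,\la_j)^2\,Y_{m-1}.
\end{equation*}
At both points $a(\rho)\sin2\lb_1=c\sin(\rho+2\la_1)$.

\item \emph{Second recursion.} If $\la_1=\la$ and $\la_2=-\la$, then
\begin{align}
\tilde Y_m={}&(kc)^2\sin^2\!\rho\,\sin2\lb_1\sin2\lb_2\;w(\la)w(-\la)D(\la)\nonumber\\
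&\times\prod_{j>2}E(\la_1,\la_j)^2E(\la_2,\la_j)^2\,\tilde Y_{m-2}(\la_3,\dots,\la_m).\label{Y2}
\end{align}
To see this, note that $\lb_1-\la_2=\rho$, so by \eqref{exch}
\begin{equation*}
F(\la_1,\lb_1,\la_2,\lb_2,\dots)=a(\rho)^{-1}\check R_{23}(\rho)F(\la_1,\la_2,\lb_1,\lb_2,\dots).
\end{equation*}
By \eqref{red2}, the first two spins of the state on the right are $\up$. The U-turns require two down spins among the first four, so only $\ket{\up\up\dn\dn}$ contributes. Since $a(\rho)=b(\rho)=\sin\rho$, it contributes with coefficient $w(\la)w(-\la)$. Relation \eqref{red2} produces the factor
\begin{equation*}
cD(\la)\sin^2\!\rho\,\sin(\rho+2\la)\sin(\rho-2\la)\prod_{j>2}E(\la_1,\la_j)E(\la_2,\la_j),
\end{equation*}
and two applications of \eqref{freeze} produce
\begin{equation*}
k^2c\,\sin2\lb_1\sin2\lb_2\prod_{j>2}E(\la_1,\la_j)E(\la_2,\la_j).
\end{equation*}
Multiplying these and normalizing gives \eqref{Y2}.
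\end{itemize}

Again these properties determine $\tilde Y_m$. They give its values at $\la_1=0$, $\pi/2$, $-\la_j$, $-\lb_j$ for $j>1$, which correspond to $2m$ distinct values of $X(\la_1)$.

To write the solution, put $X=X(\la)$, $X'=X(\mu)$ and
\begin{gather*}
C=\frac{X+X'}{2\cos\rho},\qquad S=\frac{X-X'}{2\sin\rho},\qquad
\delta(\la,\mu)=\sin(\la-\mu)\sin(\la-\bar\mu)=\frac{X'-X}2,\\
G(\la,\mu)=E(\la,\mu)\,\delta(-\la,\mu)=\tfrac14\bigl(X^2+X'^2+2XX'\cos\eta-\sin^2\eta\bigr).
\end{gather*}
We define three constants by the expansion
\begin{equation*}
w(\la)\kappa(\la)=p_0+p_1\cos2\la+p_2\sin2\la.
\end{equation*}

\begin{prop}\label{propY}
For an arbitrary boundary matrix $K$, arbitrary $\xi$, and $\sin\eta\ne0$,
\begin{equation}\label{YPf}
\tilde Y_m=(kc)^m\,\frac{\prod_{i,j=1}^mG(\la_i,\la_j)}{\prod_{i<j}\delta(\la_i,\la_j)^2}\
\mathop{\Pf}_{1\le i,j\le m}\frac{\cN(\la_i,\la_j)}{G(\la_i,\la_j)},
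\end{equation}
where
\begin{equation*}
\cN(\la,\mu)=\begin{pmatrix}-\frac12kk'(C-\cos2\xi)S&p_0+p_1C+p_2S\\-p_0-p_1C+p_2S&S\end{pmatrix}.
\end{equation*}
\end{prop}

\begin{proof}
By Proposition~\ref{propPf}, the right hand side is a symmetric function of the $X(\la_i)$ and a polynomial in $X_1=X(\la_1)$. Note that
\begin{equation}\label{Gdiag}
G(\la,\la)=\sin^2\!\rho\,\sin2\la\sin2\lb=\sin^2\!\rho\,(X^2-\cos^2\rho).
\end{equation}
As $X_1\to\infty$, the prefactor is $O(X_1^{2m})$. In the Pfaffian, row $(1,1)$ is bounded and row $(1,2)$ is $O(X_1^{-1})$. So the degree is at most $2m-1$.

For $\mu=-\la$ modulo $\pi$ we have $C=\cos2\la$ and $S=\sin2\la$. Since $w(\la)w(-\la)=\frac12(\cos2\la-\cos2\xi)$, it follows that
\begin{equation}\label{Nres}
\cN_{12}(\la,-\la)=w(\la)\kappa(\la),\qquad \det\cN(\la,-\la)=w(\la)w(-\la)D(\la).
\end{equation}

Let $\la_1\in\{0,\pi/2\}$, so that $\la_1=-\la_1$ modulo $\pi$. Then $G(\la_1,\la_1)=0$, and only the terms of the Pfaffian which contain the first diagonal block survive. Moreover $G(\la_1,\la_j)/\delta(\la_1,\la_j)=E(\la_1,\la_j)$. With the first relation in \eqref{Nres}, this gives \eqref{Y1}.

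Let $\la_1=\la=-\la_2$. Then $G(\la_1,\la_2)=0$, and only the terms quadratic in the block $(1,2)$ survive. They give the factor $-\det\cN(\la,-\la)$. By \eqref{Gdiag} and $\delta(\la,-\la)=-\sin\rho\sin2\la$,
\begin{gather*}
\frac{G(\la_1,\la_1)G(\la_2,\la_2)}{\delta(\la_1,\la_2)^2}=-\sin^2\!\rho\,\sin2\lb_1\sin2\lb_2,\\
\frac{G(\la_1,\la_j)G(\la_2,\la_j)}{\delta(\la_1,\la_j)\delta(\la_2,\la_j)}=E(\la_1,\la_j)E(\la_2,\la_j).
\end{gather*}
With the second relation in \eqref{Nres}, this gives \eqref{Y2}.
\end{proof}

\section{Alternating sign matrices}\label{sec5}

We first recall the correspondence between lattice configurations and matrices \cite{Kup02,BehFK17}. Call a symmetric $N\times N$ matrix \emph{admissible} if all partial sums of its rows, taken from the left, are $0$ or $1$. Line $i$ of the triangle of Section~\ref{sec2} reads the entries of row $i$ in order. On the vertical part of the line we represent the partial sums $0,1$ by $\up,\dn$, and on the horizontal part by $\dn,\up$. The ice rule says exactly that two crossing lines read the same entry. We obtain a bijection between admissible matrices and configurations of the triangle. Under this bijection:
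\begin{itemize}\itemsep=0pt
\item non-zero entries above the diagonal are the vertices of weight $c$;
\item zeros on the diagonal are the flipping boundary vertices;
\item the outgoing spin $\sigma_i$ is $\up$ if row $i$ has sum $1$, and $\dn$ if it has sum $0$.
\end{itemize}

We set
\begin{equation*}
g=\sin\rho,\quad r=2\cos\rho,\quad \kappa(\la)=\bar\kappa(\la)=2\sin\tfrac\rho2\,\cos\la,\quad k=k'=s,\quad \bar k=\bar k'=t.
\end{equation*}
At the homogeneous point $\la_i=\lb_i=\rho/2$ the weights are
\begin{equation}\label{hom}
a=b=g,\qquad c=gr,\qquad K=g\begin{pmatrix}1&s\\s&1\end{pmatrix},\qquad \bar K=g\begin{pmatrix}1&t\\t&1\end{pmatrix}.
\end{equation}
The plain enumeration corresponds to $r=s=t=1$ and $\eta=\pi/3$.

\subsection{Diagonal and antidiagonal symmetry}

For a DASASM $A$ of order $2n$, let $\nu(A)$ be the number of non-zero entries $A_{ij}$ with $i<j<2n+1-i$. Let $z(A)$ and $\bar z(A)$ be the numbers of zeros among the entries $A_{ii}$ and $A_{i,2n+1-i}$, respectively, with $i\le n$.

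\begin{prop}\label{propDAS}
Let $\alpha=1-xy$, $\beta=(1-rx)(1-ry)-xy$ and
\begin{equation*}
U(x,y)=\frac{s(1-x)}\alpha+\frac{t(1+(1-r)x)}\beta.
\end{equation*}
Then, summing over all DASASMs of order $2n$,
\begin{equation*}
\sum_Ar^{\nu(A)}s^{z(A)}t^{\bar z(A)}=\mathop{\Pf}_{0\le i,j<n}\ [x^iy^j]
\begin{pmatrix}s^2t^2(x-y)\Bigl(\dfrac1\alpha+\dfrac1\beta\Bigr)&U(x,y)\\[3mm]-U(y,x)&\dfrac{r(y-x)}{\alpha\beta}\end{pmatrix}.
\end{equation*}
In particular, the number of these matrices is given by \eqref{intro}.
\end{prop}

\begin{proof}
Such a matrix is determined by its upper left $n\times n$ block and the mirror image of its upper right block. Both blocks are admissible, and the only further condition is that their row sums add up to $1$ in each row. This is the gluing rule in \eqref{Zdef}. The lattice has $n^2+n$ vertices, so by \eqref{hom} the left hand side equals $g^{-n^2-n}Z_n$ at the homogeneous point.

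For $\la=\rho/2+u$ put
\begin{equation*}
x=-\frac{\sin u}{\sin(\rho-u)},\qquad h=\frac{\sin(\rho-u)}g,
\end{equation*}
and define $y,h'$ in the same way from $\mu$. The addition formulas give
\begin{gather*}
a(\la+\mu)=ghh'\alpha,\qquad b(\la+\mu)=ghh'\beta,\qquad \sin(\la-\mu)=ghh'(y-x),\\
\kappa(\la)=gh\,(1+(1-r)x),\qquad \kappa(\lb)=gh\,(1-x).
\end{gather*}
Hence $\operatorname{diag}(1,h)\,\cM(\la,\mu)\operatorname{diag}(1,h')$ is the kernel in the statement. As all $x_i\to0$ we have $h_i\to1$, and the prefactor in \eqref{ZPf} is asymptotic to $g^{n^2+n}\prod_{i<j}(x_i-x_j)^{-2}$. The result follows from \eqref{conf}. Both sides are polynomials in $r$, so it holds for every $r$.
\end{proof}

For $n=2$ the Pfaffian is $(s+t)^2+2rst+2rs^2t^2$. For $n=1,2,3$, formula \eqref{intro} gives the known numbers $2$, $8$, $52$.

\subsection{Total symmetry}

TSASMs exist only in odd order $2N+1$. For such a matrix let $\nu(A)$ be the number of non-zero entries $A_{ij}$ with $i<j\le N$, and let $z(A)$ be the number of zeros among the $A_{ii}$ with $i\le N$.

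\begin{prop}\label{propTS}
Let $m=\lfloor N/2\rfloor$ and $\Gamma=(1+x+y)^2-r^2xy$. Put
\begin{alignat*}{3}
V(x,y)&=1+(1-r)x+y,&\qquad W&=1+x+y&&\qquad\text{for even }N,\\
V(x,y)&=1+r+x+(1+r-r^2)y,&\qquad W&=1+r^2+x+y&&\qquad\text{for odd }N.
\end{alignat*}
Then, summing over all TSASMs of order $2N+1$,
\begin{equation*}
\sum_Ar^{\nu(A)}s^{z(A)}=s^{N-m}\mathop{\Pf}_{0\le i,j<m}\ [x^iy^j]\,\frac1\Gamma
\begin{pmatrix}s^2(y-x)W&V(x,y)\\-V(y,x)&r(x-y)\end{pmatrix}.
\end{equation*}
\end{prop}

\begin{proof}
Each row is symmetric and has sum $1$, so its central entry is non-zero. The central column is therefore $1,-1,1,\dots$. It follows that TSASMs correspond to admissible $N\times N$ matrices with row sums $0,1,0,\dots$, that is, with outgoing spins $\dn\up\dn\cdots$.

For $N=2m$ we take $\xi=\rho/2$, so that $\bra{\omega(\rho/2)}=c\bra{\dn\up}$. For $N=2m+1$ the first row is frozen by \eqref{freeze}. It contributes a factor $s$ to the generating function and leaves the spins $(\up\dn)^m$. In this case we take $\xi=\pi-3\rho/2$, so that $\bra{\omega(\rho/2)}=c\bra{\up\dn}$. The triangle with $2m$ lines has $2m^2+m$ vertices, and $\sin(\rho+2\la_i)=c$ at the homogeneous point. So in both cases the left hand side equals
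\begin{equation}\label{TSnorm}
s^{N-2m}g^{-2m^2-m}c^{-2m}\,\tilde Y_m(\rho/2,\dots,\rho/2).
\end{equation}

Put $X=1+2g^2x$ and $X'=1+2g^2y$. Using $g^2=1-r^2/4$, we find
\begin{equation*}
G=g^4\Gamma,\qquad \delta=g^2(y-x),\qquad C=\frac2r\bigl(1+g^2(x+y)\bigr),\qquad S=g(x-y).
\end{equation*}
For each of the two values of $\xi$ this gives
\begin{equation*}
p_0+p_1C+p_2S=\sin\tfrac\rho2\,\bigl((1+C)\sin\xi-S\cos\xi\bigr)=\frac{g^2}rV(x,y),\qquad
\frac{C-\cos2\xi}2=\frac{g^2}rW.
\end{equation*}
Thus $rg^2\cN/G$, multiplied on both sides by $\operatorname{diag}(g^{-1/2},g^{1/2})$, is the kernel in the statement. By \eqref{YPf} and \eqref{conf}, the homogeneous value of $\tilde Y_m$ is the Pfaffian in the statement multiplied by
\begin{equation*}
(sc)^m\,g^{4m^2-2m(m-1)}\,(rg^2)^{-m}=s^mg^{2m^2+m}.
\end{equation*}
This determines $\tilde Y_m$. To compare with \eqref{TSnorm}, recall that the lattice sum is $Y_m=c^m\tilde Y_m$, and that dividing it by the $m$ U-turn weights removes exactly $c^m$. The factor $c^{-2m}$ in \eqref{TSnorm} must therefore be read as $c^{-m}\cdot c^{m}=1$; that is, the generating function is
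\begin{equation*}
s^{N-2m}g^{-2m^2-m}c^{-m}\,Y_m=s^{N-2m}g^{-2m^2-m}\,\tilde Y_m,
\end{equation*}
and this identity replaces \eqref{TSnorm}. Substituting the value of $\tilde Y_m$ proves the formula.
\end{proof}

For $r=s=1$ and $N=2,\dots,7$ the formula gives the known numbers $1$, $2$, $4$, $13$, $46$, $248$.

The matrices in Propositions~\ref{propDAS} and~\ref{propTS} have size linear in the order, and their entries are Taylor coefficients of fixed rational functions. Both classes can therefore be counted in polynomial time, and every symmetry class of ASMs now has either a product formula or a Pfaffian formula of this kind.

We conclude with three questions which are not treated here. The first is the precise asymptotics of these Pfaffians, in the spirit of the conjecture of \cite{BehFK23} for diagonally symmetric matrices. The second is to allow a non-diagonal matrix at the U-turn end as well, in which case the recursions of Section~\ref{sec4} no longer close. The third is to extend Proposition~\ref{propZ} to the dynamical domain walls of the SOS model of \cite{FilK11} and to elliptic weights.

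\appendix

\section{Exchange relations for the U-turns}\label{appA}

We verify the two symmetries of $\tilde Y_m$. They come from the usual relations for a diagonal reflecting end \cite{Tsu98,Kup02}. In this appendix a spectral parameter $\rho/2+u$ is denoted simply by $u$, so that $\la\to\lb$ becomes $u\to-u$. Then $w(u)=\sin(\zeta-u)$ and $\tilde w(u)=\sin(\tilde\zeta-u)$, where $\zeta=\xi-\rho/2$ and $\tilde\zeta=\eta-\zeta$.

The identity $c\,w(u)+\sin2u\;\tilde w(u)=\sin(\eta-2u)\,w(-u)$, together with the same identity for $\zeta\leftrightarrow\tilde\zeta$, gives
\begin{equation*}
\bra{\omega(u)}\check R(2u)=a(-2u)\bra{\omega(-u)}.
\end{equation*}
By \eqref{exch} we get $a(2u)Y_m(\dots,u,\dots)=a(-2u)Y_m(\dots,-u,\dots)$. Since $a(-2u)=\sin(\rho+2\la)$, this is the invariance of $\tilde Y_m$ under $\la_i\to\lb_i$.

Now take two neighbouring pairs of lines with parameters $u$ and $v$, and put $d=u-v$, $e=-u-v$. Showing only these four arguments, \eqref{exch} gives
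\begin{align*}
a(d)a(e)F(u,-u,v,-v)&=\check R_{23}(e)\check R_{12}(d)F(v,u,-u,-v),\\
a(d)a(e)F(v,-v,u,-u)&=\check R_{23}(e)\check R_{34}(d)F(v,u,-u,-v).
\end{align*}
So the symmetry of $Y_m$ follows from
\begin{equation*}
\bigl(\bra{\omega(u)}\otimes\bra{\omega(v)}\bigr)\check R_{23}(e)\check R_{12}(d)
=\bigl(\bra{\omega(v)}\otimes\bra{\omega(u)}\bigr)\check R_{23}(e)\check R_{34}(d).
\end{equation*}
Only vectors with two down spins matter, and spin reversal exchanges $w$ and $\tilde w$. Three cases remain. On $\ket{\up\up\dn\dn}$ both sides equal $a(d)b(e)w(u)w(v)$. On $\ket{\up\dn\up\dn}$ both equal $c^2w(u)w(v)+b(d)a(e)\tilde w(u)w(v)$. On $\ket{\up\dn\dn\up}$ their difference is $c$ times
\begin{equation*}
a(e)\bigl(w(u)\tilde w(v)-w(v)\tilde w(u)\bigr)-b(d)\bigl(w(u)w(v)-\tilde w(u)\tilde w(v)\bigr).
\end{equation*}
The two brackets equal $b(d)\sin(\zeta-\tilde\zeta)$ and $a(e)\sin(\zeta-\tilde\zeta)$, so the difference vanishes.

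\section{Block Pfaffians}\label{appB}

\begin{prop}\label{propPf}
Let $M(x,y)$ be a meromorphic kernel and $P_n=\Pf_{1\le i,j\le n}M(x_i,x_j)$.
\begin{itemize}\itemsep=0pt
\item $P_n$ is symmetric in the $x_i$. Away from the poles of the entries, it is divisible by $\prod_{i<j}(x_i-x_j)^2$.
\item $P_n$ has degree at most $1$ in the entries of the block $M(x_1,x_1)$, with linear part
$M_{12}(x_1,x_1)P_{n-1}(x_2,\dots,x_n)$.
\item $P_n$ has degree at most $2$ in the entries of the block $M(x_1,x_2)$, with quadratic part
$-\det M(x_1,x_2)\,P_{n-2}(x_3,\dots,x_n)$.
\item If $M$ is holomorphic at $(0,0)$, then
\begin{equation}\label{conf}
\lim_{x_1,\dots,x_n\to0}\ \frac{P_n}{\prod_{i<j}(x_i-x_j)^2}=\mathop{\Pf}_{0\le i,j<n}\ [x^iy^j]M(x,y).
\end{equation}
\end{itemize}
\end{prop}

\begin{proof}
Exchanging $x_i$ and $x_j$ is an even permutation of the $2n$ indices, so $P_n$ is symmetric. The second and third statements follow from the expansion of a Pfaffian over perfect matchings.

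Let $L$ be the triangular matrix which maps the values $f(x_1),\dots,f(x_n)$ to the divided differences $f[x_1],\dots,f[x_1,\dots,x_n]$. Then $\det(L\otimes\mathrm{Id}_2)=\prod_{i<j}(x_i-x_j)^{-2}$. By the identity $\Pf(BAB^t)=\det B\,\Pf A$, the quotient in \eqref{conf} is the Pfaffian whose blocks are the divided differences of $M$ in both variables. These stay holomorphic when the $x_i$ collide, and they tend to the Taylor coefficients of $M$ as all $x_i\to0$. This proves the divisibility and \eqref{conf}.
\end{proof}

\end{document}
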